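\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ve}[1]{\boldsymbol{#1}}
\begin{document}
\title{H\"older type theorem for finite multiple zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Finite multiple zeta value, algebraic independence, H\"older's theorem}
\subjclass[2020]{Primary 11M32; Secondary 11J85, 12H10}
\begin{abstract}
The finite multiple zeta values are truncated multiple zeta sums,
taken modulo all large primes at once.
H\"older's theorem says that the gamma function,
whose logarithm generates the Riemann zeta values,
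satisfies no algebraic differential equation.
We prove the finite analogue in a stronger form:
the dilates of the finite gamma function by positive rationals,
together with all their derivatives, are algebraically independent over $\Q((x))$.
We also prove that, of the $2^w$ generating series obtained by putting a variable entry
in front of an index of weight at most $w$,
at least $(1+o(1))2^w/w$ are algebraically independent over $\Q((x))$.
Both results follow from a theorem of Siegel--Shidlovskii type
for difference equations modulo primes.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Finite multiple zeta values}
An \emph{index} is a finite sequence $\ve{k}=(k_1,\dots,k_n)$ of positive integers,
and its \emph{weight} is $k_1+\dots+k_n$.
For a positive integer $m$, put
\[
 \zeta_m(\ve{k})=\sum_{m>m_1>\dots>m_n\ge1}\frac{1}{m_1^{k_1}\dotsm m_n^{k_n}},
 \qquad\zeta_m(\emptyset)=1.
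\]
The residues of $\zeta_p(\ve{k})$ modulo primes $p$ were studied by
Hoffman~\cite{Hoffman} and Zhao~\cite{Zhao}.
Kaneko and Zagier~\cite{KZ} collected them in the $\Q$-algebra
$\A=(\prod_p\F_p)/(\bigoplus_p\F_p)$.

\begin{defn}
The \emph{finite multiple zeta values} and the \emph{finite zeta values} are
\[
 \zeta_{\A}(\ve{k})=\bigl(\zeta_p(\ve{k})\bigr)_p\in\A,\qquad
 Z(k)=\Bigl(\frac{B_{p-k}}{k}\Bigr)_p\in\A\quad(k\ge2),
\]
where $B_n$ is the $n$th Bernoulli number.
\end{defn}

Kaneko and Zagier conjecture that these elements satisfy exactly the relations of
the real multiple zeta values modulo $\pi^2$, with $Z(k)$ in the role of $\zeta(k)$.
We have $Z(k)=0$ for even $k$,
and $Z(3),Z(5),\dots$ are expected to be algebraically independent.

Many families of relations have been found,
such as the Bowman--Bradley type theorem of Saito and Wakabayashi~\cite{SW}.
The conjectured upper bound for the dimension is also known,
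through work of Akagi--Hirose--Yasuda and Jarossay;
Seki recently gave an explicit spanning set.
We need only the following consequence.

\begin{prop}[{see \cite[Theorem~A]{Seki}}]\label{prop:upper}
The finite multiple zeta values of weight at most $w$
span a $\Q$-vector space of dimension $O((4/3)^w)$.
\end{prop}

Far less is known about the absence of relations.
It was only in 2026 that Matsusaka~\cite{Matsusaka} showed that
one of $Z(3)$ and $Z(5)$ is nonzero.
Bachmann~\cite{Bachmann} then proved that $Z(3)\ne0$;
see \cite{quarter} for a density version.
The transcendence results in $\A$ of \cite{LZ,MS} concern elements of other kinds.

\subsection{H\"older's theorem}
The Riemann zeta values are generated by
\[
 e^{-\gamma x}\Gamma(1-x)=\exp\Biggl(\sum_{k\ge2}\frac{\zeta(k)}{k}x^k\Biggr).
\]
Although no odd zeta value is known to be transcendental,
this series has long been understood.

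\begin{thm}[\cite{Holder}]
The gamma function and its derivatives are algebraically independent over $\mathbb{C}(x)$.
\end{thm}

Its finite counterpart is the \emph{finite gamma function}
\[
 \Gamma_{\A}(x)=\exp\Biggl(\sum_{k\ge2}\frac{Z(k)}{k}x^k\Biggr)\in\A[[x]],
\]
which satisfies $\Gamma_{\A}(x)\Gamma_{\A}(-x)=1$.
It also governs families of unbounded depth.
For example, Maesaka and Ono \cite[Theorem~1.2]{MO} proved an identity
of which a special case is
\begin{equation}\label{eq:MO}
 1+\sum_{m=1}^{p-1}\frac{x^2}{m^2}
 \prod_{0<j<m}\Bigl(1+\frac xj\Bigr)^2\prod_{m<j<p}\Bigl(1-\frac xj\Bigr)^2
 =\frac{\Gamma_{\A}(x)^4\,\Gamma_{\A}(4x)}{\Gamma_{\A}(2x)^4}
 \quad\text{in }\A[[x]].
\end{equation}

H\"older's proof compares $\Gamma(x)$ with $\Gamma(x+1)$.
No such shift exists in $\A[[x]]$:
an identity there discards a finite set of primes for each coefficient,
so at a given prime it may say almost nothing.
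The analogue is nevertheless true, and over a much larger ring of coefficients.
Put $K=\Q((x))$, and identify $\A\otimes_{\Q}K$ with the ring of
those Laurent series over $\A$ whose coefficients
span a finite-dimensional $\Q$-vector space.

\begin{thm}\label{thm:holder}
Let $\alpha_1,\dots,\alpha_m$ be distinct positive rational numbers.
Then the series
\[
 \Gamma_{\A}^{(j)}(\alpha_ix)\qquad(1\le i\le m,\ j\ge0)
\]
are algebraically independent over $K$.
More generally, if a polynomial $P$ over $\A\otimes_{\Q}K$ vanishes at these series,
then every Laurent coefficient occurring in $P$
vanishes outside a set of primes of density zero.
\end{thm}

Two consequences are immediate.
First, the coefficients of \emph{every} nonconstant polynomial over $K$ in these series
span an infinite-dimensional $\Q$-vector space.
After clearing denominators, the same applies to quotients such as \eqref{eq:MO}.
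Second, every polynomial identity over $\Q[[x_1,\dots,x_t]]$ among the values of
$\Gamma_{\A}$ and its derivatives at nonzero rational linear forms
follows from $\Gamma_{\A}(x)\Gamma_{\A}(-x)=1$;
to see this, restrict it to a general rational line.
It therefore also holds for the real zeta values modulo $\pi^2$,
as the conjecture of Kaneko and Zagier predicts.

For general indices, we let the first entry vary and consider
\[
 g_{\ve{k}}(x)=\sum_{k\ge1}\zeta_{\A}(k,\ve{k})\,x^{k-1}\in\A[[x]].
\]

\begin{thm}\label{thm:multiple}
Among the $2^w$ series $g_{\ve{k}}$ with $\ve{k}$ of weight at most $w$,
at least $(1+o(1))2^w/w$ are algebraically independent over $K$ as $w\to\infty$.
\end{thm}

\begin{rem}
These are theorems about infinite families.
They do not prove the conjecture of Kaneko and Zagier,
nor do they show that any particular value is nonzero or transcendental.
\end{rem}

\subsection{Statement of the main theorem}
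Call a set $S$ of primes \emph{thick} if
\[
 \delta(S)=\limsup_{X\to\infty}\frac1X\sum_{p\in S,\,p\le X}\log p>0,
\]
that is, if it does not have density zero.
Put $\A_S=(\prod_{p\in S}\F_p)/(\bigoplus_{p\in S}\F_p)$.
``Almost all'' will mean ``all but finitely many.''

\begin{defn}
A \emph{system} over $S$ is a sequence $y_0=1,y_1,\dots,y_N$
of families $y_i=(y_{i,p})_{p\in S}$, with $y_{i,p}\in\F_p(x)$,
for which there are positive integers $b$, $C$, $W$ and elements
$c_{ij}\in\Q[\frac1x,\frac1{x+1},\dots,\frac1{x+b}]$
such that for almost all $p\in S$,
\begin{enumerate}
\item $(x^p-x)^Cy_{i,p}(x)$ is a polynomial of degree at most $Cp$;
\item $y_{i,p}(x+W)=y_{i,p}(x)+\sum_{j<i}c_{ij}(x)y_{j,p}(x)$.
\end{enumerate}
The Laurent expansions of the $y_{i,p}$ at $x=0$ define $\hat y_i\in\A_S((x))$.

Members $y_{i_1},\dots,y_{i_r}$ are \emph{free} if
for every nonzero $F\in\Q[x,Y_1,\dots,Y_r]$ that is homogeneous in $Y_1,\dots,Y_r$,
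there is a finite set $E\subset W\Z_{>0}$ such that for almost all $p\in S$,
the function $F(x,y_{i_1,p},\dots,y_{i_r,p})$ has order at most $0$
at some point of $E$.
\end{defn}

Freeness allows us to look at all positive multiples of $W$,
and is easy to check in examples.
The main theorem says that about half of this independence
is already visible at the single point $x=0$.

\begin{thm}[Main theorem]\label{thm:main}
If a system over a thick set has $r$ free members,
then at least $r/2-1$ of the series $\hat y_1,\dots,\hat y_N$
are algebraically independent over $K$.
\end{thm}

\begin{proof}[Proof that Theorem~\ref{thm:main} implies Theorem~\ref{thm:multiple}]
The series $g_{\ve{k}}$ is the expansion of
\[
 g_{\ve{k},p}(x)=\sum_{m=1}^{p-1}\frac{\zeta_m(\ve{k})}{m-x}.
\]
We have $g_{\emptyset,p}(x+1)=g_{\emptyset,p}(x)-\frac1x+\frac1{x+1}$.
For $\ve{k}=(k_1,\ve{k}')$, the identity
$\zeta_{m+1}(\ve{k})=\zeta_m(\ve{k})+m^{-k_1}\zeta_m(\ve{k}')$
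and partial fractions give
\[
 g_{\ve{k},p}(x+1)=g_{\ve{k},p}(x)+\frac{g_{\ve{k}',p}(x)}{x^{k_1}}
 -\sum_{j=1}^{k_1}\frac{\zeta_p(j,\ve{k}')}{x^{k_1+1-j}}+\frac{\zeta_p(\ve{k})}{x+1}.
\]
Hence the constants $\zeta_p(\ve{k})$, followed by the $g_{\ve{k},p}$ in order of depth,
form a system with $C=W=1$ when $\ve{k}$ runs over the indices of weight at most $w$.

The algebra of indices under the harmonic product is a polynomial ring
on the Lyndon indices \cite{Hoffman_algebra}.
There are $\frac1k\sum_{d\mid k}\mu(k/d)2^d$ of these in each weight $k\ge2$,
and so $(2+o(1))2^w/w$ in weights at most $w$.
We claim that the corresponding $g_{\ve{k},p}$ are free.

Let $F\ne0$ be homogeneous of degree $D$.
For $0<a<p$, the coefficient of $(x-a)^{-D}$ in $F(x,(g_{\ve{k},p})_{\ve{k}})$ is
\[
 \pm F\bigl(a,(\zeta_a(\ve{k}))_{\ve{k}}\bigr)=\sum_{\ve{l}}P_{\ve{l}}(a)\zeta_a(\ve{l}),
\]
where the $P_{\ve{l}}\in\Q[x]$ are not all zero.
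It suffices to find one $a$ for which this rational number is nonzero.
Suppose that there is none, and let $v$ be the largest weight with some $P_{\ve{l}}\ne0$.
Fix $i\ge0$ and $t\ge1$, take $a=qi+t$ for a large prime $q$,
multiply by $q^v$, and reduce modulo $q$.
This gives
\[
 \sum_{\text{$\ve{l}$ of weight $v$}}P_{\ve{l}}(t)\zeta_{i+1}(\ve{l})\equiv0\pmod q
\]
for all large $q$, so the sum is $0$.
The sequences $(\zeta_{i+1}(\ve{l}))_{i\ge0}$ are linearly independent over $\Q$
\cite[Theorem~3.1]{Yamamoto}.
Thus $P_{\ve{l}}(t)=0$ for all $t$ and all $\ve{l}$ of weight $v$, a contradiction.

Theorem~\ref{thm:main} now gives $(1+o(1))2^w/w$ algebraically independent series.
By Proposition~\ref{prop:upper}, only $O((4/3)^w)$ of them can be constants.
\end{proof}

For Theorem~\ref{thm:holder} we remove the factor $1/2$
by differentiating and dilating a single relation
until it destroys more than half of the independence.

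\begin{proof}[Proof that Theorem~\ref{thm:main} implies Theorem~\ref{thm:holder}]
\emph{Step 1: a free system.}
Put $f_p(x)=\sum_{m=1}^{(p-1)/2}(m+x)^{-1}$.
For $k\ge2$ and large $p$, we have
\[
 \sum_{m=1}^{(p-1)/2}\frac1{m^k}\equiv\frac{B_{p-k}(1/2)-B_{p-k}}{p-k}
 \equiv(2-2^k)\frac{B_{p-k}}{k}\pmod p.
\]
Hence, with $\psi=\Gamma_{\A}'/\Gamma_{\A}$,
\begin{equation}\label{eq:f}
 \hat f(x)=\hat f(0)+2\psi(x)-2\psi(2x).
\end{equation}
Let $B_0$ be a finite set of numbers $\beta=1/(2t)$ with $t\in\Z_{>0}$,
and let $W$ be a common multiple of the integers $2t$.
Since $f_p(x+1)-f_p(x)=\frac1{x+1/2}-\frac1{x+1}$, the functions
\[
 y_{\beta,j}=\Bigl(\frac{d}{dx}\Bigr)^jf_p(\beta x)\qquad(\beta\in B_0,\ 1\le j\le T)
\]
form, together with $1$, a system in which
\[
 y_{\beta,j}(x+W)-y_{\beta,j}(x)
 =c_{\beta,j}(x):=2t\Bigl(\frac{d}{dx}\Bigr)^j\sum_{i=1}^{W/t}\frac{(-1)^{i-1}}{x+it}.
\]
The $c_{\beta,j}$ are linearly independent:
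in a relation, look at the pole $x=-t$ for the least $t$ that occurs.

We show that the $y_{\beta,j}$ are free.
Write $c=(c_{\beta,j})$ and $H(a)=c(0)+c(W)+\dots+c(a-W)$,
so that $y(a)=y(0)+H(a)$ for $a\in W\Z_{>0}$ and large $p$.
Let $F\in\Q[x,Y]$ be nonzero.
By the Nullstellensatz, it suffices to show that
the polynomials $F(a,Y+H(a))$ have no common zero $z$ over $\overline{\Q}$.

Suppose that they have one.
The elements of $\overline{\Q}(x)[Y]$ that vanish at $(a,z+H(a))$ for all large $a$
then form a nonzero proper ideal, stable under $(x,Y)\mapsto(x+W,Y+c(x))$.
Fix a monomial order refining the degree,
and take a monic element of the ideal with least leading monomial.
It is fixed by the substitution, and so are its partial derivatives in $Y$.
One of these is a polynomial $\lambda_0+\sum\lambda_{\beta,j}Y_{\beta,j}$ of degree exactly one.
The $\lambda_{\beta,j}$ are periodic, hence constant, and
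\[
 \sum\lambda_{\beta,j}c_{\beta,j}(x)=\lambda_0(x)-\lambda_0(x+W).
\]
The left-hand side has a pole, and all its poles lie in $[-W,-1]$.
If the right-hand side has a pole, it has two that are congruent modulo $W$.
This contradiction proves freeness.

\emph{Step 2: a minimal relation.}
Call a Laurent series over $\A_S$, or a polynomial with such coefficients,
\emph{primitive} if one of its Laurent coefficients is invertible in $\A_S$.
The ring $\A_S((x))$ embeds in the product of the fields $(\A_S/\mathfrak m)((x))$,
where $\mathfrak m$ runs over the maximal ideals.
Hence it is reduced, and a primitive series is not a zero divisor.

Suppose that the theorem is false.
Then over some thick set $S$, a primitive polynomial $P$ over $\A_S\otimes K$
vanishes at the series $\Gamma_{\A}^{(j)}(\alpha_ix)$.
Choose $S$ and $P$ so that $P$ involves as few variables as possible.
Discard the $\alpha_i$ that do not occur, and let $\alpha$ be the largest remaining one.
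Let $Y$ be the variable standing for the highest derivative
$\Gamma_{\A}^{(j_0)}(\alpha x)$ that occurs with $\alpha$,
and write $P=\sum_iP_iY^i$.
Some $P_i$ is primitive; let $\pi\in\A_S((x))$ be its value.

Countably many sets of density zero are contained, each up to a finite set,
in a single set of density zero.
So if every coefficient of $\pi$ vanished outside a set of density zero,
then $\pi$ would vanish over a thick subset of $S$, contrary to minimality.
After shrinking $S$, we may therefore assume that $\pi$ is primitive.

\emph{Step 3: counting.}
Let $B$ be the set of products $\prod_qq^{-n_q}$ with $1\le n_q\le n$,
where $q$ runs over $2$ and the primes occurring in the $\alpha_i$.
Put
\[
 B_0=\{\beta\in B\mid 2\beta\in B\},\qquad
 B_1=\{\beta\in B\mid \beta\alpha_i/\alpha\notin B\text{ for some }i\},
\]
and fix $n$ so large that $\#B_0>2\,\#B_1$.
By Step~1 and Theorem~\ref{thm:main},
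at least $T\,\#B_0/2-1$ of the $\hat y_{\beta,j}$ are algebraically independent over $K$.
The nonzero polynomials in them form a multiplicative set not containing $0$.
They therefore remain independent modulo some minimal prime $\mathfrak p$ of $\A_S((x))$.

For $z\in\mathfrak p$ there is $v\notin\mathfrak p$ with $zv=0$, and then $z'v^2=0$.
Hence $\mathfrak p$ is stable under $d/dx$ and contains no dilate of $\pi$.
We work in the fraction field of $\A_S((x))/\mathfrak p$.
Let $K'$ be the subfield generated over $K$ by the Laurent coefficients of $P$.
It is a differential field whose transcendence degree over $K$
is bounded in terms of $P$.

Write $\Gamma_\beta=\Gamma_{\A}(\beta x)$, and let $e$ be the highest order of a derivative in $P$.
For $\beta\in B\setminus B_1$, replace $x$ by $\beta x/\alpha$ in the relation.
We find that $\Gamma_\beta^{(j_0)}$ is algebraic over the field generated over $K'$
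by the lower derivatives of $\Gamma_\beta$
and the derivatives of order at most $e$ of the $\Gamma_{\beta'}$
with $\beta'\in B$ and $\beta'<\beta$.
Differentiating, we get the same statement with $j_0+i$ and $e+i$
in place of $j_0$ and $e$, for every $i\ge0$.
By induction, all $\Gamma_\beta^{(j)}$ with $\beta\in B$ and $j\le T+1$
are algebraic over the field generated over $K'$ by
\[
 \Gamma_\beta^{(j)}\quad(\beta\in B,\ j<e)\qquad\text{and}\qquad
 \Gamma_\beta^{(j)}\quad(\beta\in B_1,\ j\le T+1+e\,\#B).
\]
By \eqref{eq:f}, so are the $\hat y_{\beta,j}$.
Hence $T\,\#B_0/2\le T\,\#B_1+O(1)$ as $T\to\infty$, a contradiction.
\end{proof}

\section{Proof of the main theorem}
\subsection{Outline of the proof}
We construct a rational matrix that has full rank and small height,
but has small rank modulo many primes.
This way of reaching a contradiction is due to Matsusaka~\cite{Matsusaka}
and was also used by Bachmann~\cite{Bachmann}.
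The passage to monomials is Siegel's,
Lemma~\ref{lem:rank} is a difference analogue of Shidlovskii's lemma
(for both, see \cite{Shidlovskii}),
and the use of powers of binomial polynomials comes from
the theory of linear forms in logarithms \cite{Baker}.

Let $d$ be the largest number of algebraically independent series
among $\hat y_1,\dots,\hat y_N$.
We shall choose large integers $D$, $s$, and $n$, in this order.

Let $u_p$ be the column vector of all monomials of degree $D$ in $y_{0,p},\dots,y_{N,p}$,
and let $R$ be its length.
Then $u_p(x+W)=A(x)u_p(x)$ for a unipotent matrix $A$ over $\Q(x)$
with no pole at a positive number.
For $a\in W\Z_{>0}$, we have
\[
 u_p(a+\xi)=U_a(\xi)u_p(W+\xi),\qquad
 U_a(\xi)=A(\xi+a-W)\dotsm A(\xi+W)\in GL_R(\Q[[\xi]]).
\]
Let $\hat u\in\xi^{-CD}\A_S[[\xi]]^R$ be the expansion of $u_p(W+\xi)$,
and let $L$ be the $\Q[[\xi]]$-module generated by its entries.
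It is torsion-free, hence free, of some rank $\rho\ge1$.
Put
\[
 h=\binom{D+r-1}{r-1},\qquad\theta=\frac{2\rho s}{h}.
\]

For a row vector $F\in\Q(x)^R$ without a pole at $a$, define
\[
 \pi_a(F)=F(a+\xi)U_a(\xi)\hat u\in L/\xi^sL.
\]
Put $\tau F=F(x+W)A(x)$, so that $\pi_a(\tau F)=\pi_{a+W}(F)$.
Call a subspace $M\subset\Q(x)^R$ \emph{stable} if $\tau M\subset M$,
or equivalently $\tau M=M$, and write $M^\circ=M\cap\Q[x]^R$.
If $M$ is stable, then $\tau$ maps the vectors of $M$ regular at $a+W$
onto those regular at $a$.
The latter have the same image under $\pi_a$ as $M^\circ$.
Hence the $\Q[\xi]$-module $L_M=\pi_a(M^\circ)$ does not depend on $a$.
Put $\ell(M)=\dim_{\Q}L_M\le\rho s$.

Fix a stable $M$ that maximizes $\theta\dim M-\ell(M)$,
and write $m=\dim M$ and $\ell=\ell(M)$.
Comparison with $\Q(x)^R$ gives $\theta(R-m)\le\rho s$, that is,
\begin{equation}\label{eq:codim}
 R-m\le h/2.
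\end{equation}
Fix a $\Q[x]$-basis $G_1,\dots,G_m\in\Z[x]^R$ of $M^\circ$.
Fix also a $\Q$-basis of $L_M$, and extend it to one of $L/\xi^sL$.
None of these depends on $n$.

Let $e$ bound the degrees of the $c_{ij}$ as polynomials in $\frac1x,\dots,\frac1{x+b}$, and put
\[
 \kappa=DNe,\qquad J=\lceil\theta\rceil+1,\qquad
 n'=nW+b+1,\qquad\Delta(x)=\binom{x+b}{n'}.
\]
Let $\K_n$ be the matrix with $\ell n$ rows whose columns are the coordinates of
\begin{equation}\label{eq:column}
 \Biggl(\Bigl(\frac{\Delta(a+\xi)}{\xi}\Bigr)^{\kappa}\,
 \pi_a\biggl(\binom{x+b}{i}\Delta(x)^jG_k\biggr)\Biggr)_{a=W,2W,\dots,nW}\in L_M^n
\end{equation}
for $0\le i<n'$, $0\le j<J$, and $1\le k\le m$.

The proof rests on four lemmas.

\begin{lem}\label{lem:growth}
We have $\rho=O(D^d)$ as $D\to\infty$.
\end{lem}

In the other three we assume that
\begin{equation}\label{eq:assume}
 h\ge64W\rho,\qquad s\ge8CD,\qquad\theta\ge\kappa+2,
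\end{equation}
and that $n$ is sufficiently large.
In particular, $\kappa\le J\le2\theta\le s$ and $n'\le2Wn$.

\begin{lem}\label{lem:rank}
The matrix $\K_n$ has rank $\ell n$.
\end{lem}

\begin{lem}\label{lem:height}
There is a positive integer $\mathcal D$, with no prime factor exceeding $n'$,
such that the entries of $\mathcal D\K_n$ are integers of absolute value
at most $\exp(c_0\theta n\log h)$.
The constant $c_0$ depends only on $W$.
\end{lem}

\begin{lem}\label{lem:modp}
If $p\in S$ and $n'<p\le sn/(4CD)$,
then $\K_n$ has rank at most $\ell n-sn/4$ modulo $p$.
\end{lem}

Let us deduce the main theorem.
Suppose that $d<r/2-1$, so that $r-1\ge2d+2$.
By Lemma~\ref{lem:growth}, we can fix $D$ with $h\ge64W\rho$ and
\begin{equation}\label{eq:D}
 \delta h>64c_0CD\rho^2\log h,
\end{equation}
where $\delta=\delta(S)$.
Fix $s\ge64WCD/\delta$ satisfying \eqref{eq:assume}, and put $X=sn/(4CD)$.
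Since $\sum_{p\le n'}\log p\le4Wn\le\delta X/4$,
there are infinitely many $n$ for which
\[
 \sum_{p\in S,\,n'<p\le X}\log p\ge\frac{\delta X}{2}.
\]
By Lemma~\ref{lem:rank}, the matrix $\mathcal D\K_n$ has a nonzero minor of size $\ell n$.
By Lemma~\ref{lem:modp}, this integer has valuation at least $sn/4$ at each of these primes.
Lemma~\ref{lem:height} and $\ell\le\rho s$ therefore give
\[
 \frac{\delta s^2n^2}{32CD}\le\rho sn\cdot c_0\theta n\log h+O(n\log n)
 =\frac{2c_0\rho^2s^2n^2\log h}{h}+O(n\log n).
\]
Letting $n\to\infty$ contradicts \eqref{eq:D}.

\subsection{Proof of Lemma~\ref{lem:growth}}
\begin{proof}[Proof of Lemma~\ref{lem:growth}]
Since $u_p(W+\xi)=A(\xi)u_p(\xi)$, the number $\rho$ is the dimension over $K$
of the span of the monomials of degree at most $D$ in $\hat y_1,\dots,\hat y_N$.
Any $d+1$ of these series satisfy a nonzero polynomial relation; choose one for each subset.
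For a monomial order refining the degree, the span is generated by the monomials
divisible by none of the leading monomials of these relations.
In such a monomial at most $d$ exponents exceed a constant,
so there are $O(D^d)$ of them.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:rank}}
The \emph{degree} of a polynomial vector is the largest degree of its entries.
Every submodule $V\subset\Q[x]^m$ of rank $m$ has a basis $F_1,\dots,F_m$
whose leading coefficient vectors are linearly independent:
take a basis for which the sum of the degrees is least.
Let $d_1\le\dots\le d_m$ be the degrees.
Then $\sum d_i=\dim_{\Q}\Q[x]^m/V$,
and every element of $V$ of degree less than $d_{j+1}$
is a combination of $F_1,\dots,F_j$.
Moreover, every class modulo $V$ contains a vector of degree less than $d_m$.
Indeed, write a representative as $\sum\lambda_iF_i$ with $\lambda_i\in\Q(x)$,
and remove the polynomial parts of the $\lambda_i$.

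\begin{proof}[Proof of Lemma~\ref{lem:rank}]
Identify $M^\circ$ with $\Q[x]^m$ by means of $G_1,\dots,G_m$.
The map
\[
 (\pi_W,\pi_{2W},\dots,\pi_{nW})\colon M^\circ\to L_M^n
\]
is surjective by the Chinese remainder theorem.
Let $V$ be its kernel, and choose $F_i$ and $d_i$ as above, so that $\sum d_i=n\ell$.

The polynomial $\Delta$ has a simple zero at each of $W,2W,\dots,nW$,
so the first factor in \eqref{eq:column} is a unit of $\Q[[\xi]]$.
The polynomials $\binom{x+b}{i}\Delta^j$ span all polynomials of degree less than $Jn'$.
It therefore suffices to show that $d_m\le Jn'$.

Fix a nonzero $q\in\Q[x]$ with $q\,\tau G_k\in M^\circ$ for all $k$.
If $F\in V$, then $\pi_a(\tau F)=0$ for $a=W,\dots,(n-1)W$, and so
\[
 (x-nW)^sq(x)\,\tau F\in V.
\]
This vector has degree at most $\deg F+c_1$, where $c_1\ge0$ does not depend on $n$.

Let $j$ be the largest index with $1\le j<m$ and $d_{j+1}>d_j+c_1$,
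or let $j=0$ if there is none.
By the preceding paragraph, the $\Q(x)$-span $M'$ of $F_1,\dots,F_j$ is stable.
These vectors form a basis of $V\cap M'$,
which has codimension $n\ell(M')$ in $(M')^\circ$.
All their $j\times j$ minors are therefore divisible by one polynomial of degree $n\ell(M')$,
and hence $d_1+\dots+d_j\ge n\ell(M')$.
The choice of $M$ now gives
\[
 d_{j+1}+\dots+d_m\le n\bigl(\ell(M)-\ell(M')\bigr)\le n\theta(m-j).
\]
Thus $d_{j+1}\le\theta n$, and $d_m\le\theta n+mc_1\le Jn'$ for large $n$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:height}}
The factor $\Delta^\kappa$ in \eqref{eq:column} is there to cancel the poles of $U_a$.

\begin{proof}[Proof of Lemma~\ref{lem:height}]
Let $a\le nW$ and put $z=a+b$, so that $z<n'$.
The matrix $U_a$ is the $D$th symmetric power of a product of
fewer than $n$ unitriangular matrices of size $N+1$.
Each of its entries is therefore a sum of $n^{O(1)}$ terms
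\[
 \frac{\gamma}{(\xi+j_1)\dotsm(\xi+j_\nu)}\qquad(\nu\le\kappa,\ 1\le j_1,\dots,j_\nu\le z),
\]
with $\gamma$ in a finite set of rational numbers independent of $n$.
It follows that each entry of $\K_n$ is a linear combination
of the coefficients of $\xi^t$, for $t<s+\kappa$, in the expressions
\[
 Q(\xi)=\binom{\xi+z}{i}\binom{\xi+z}{n'}^{\kappa+j}
 \frac{1}{(\xi+j_1)\dotsm(\xi+j_\nu)}.
\]
The multipliers in this combination have a common denominator independent of $n$,
and their absolute values add up to $n^{O(1)}$.

Each $Q$ is a polynomial: it is a product of at most $2J$ binomial polynomials,
of which $\nu$ have lost one linear factor.
On the circle $\lvert\xi\rvert=1/2$, we have
$\bigl\lvert\binom{\xi+z}{i}\bigr\rvert\le\binom{z+i}{i}\le4^{n'}$ for all $i\le n'$.
By Cauchy's estimate, the relevant coefficients of $Q$
are at most $2^{3s}4^{2Jn'}$ in absolute value.

We bound their denominators in two ways.
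First, $(n'!)^{2J}Q\in\Z[\xi]$.
Second, let $q\le n'$ be a prime and let $q^{e_q}$ be its largest power not exceeding $n'$.
For $i\le n'$, the polynomial $\binom{q^{e_q}\eta+z}{i}$ in $\eta$ has $q$-integral coefficients,
because for each $f\le e_q$ at least $\lfloor i/q^f\rfloor$ of its linear factors
are divisible by $q^f$.
Removing a linear factor lowers the valuation by at most $e_q$.
Hence the coefficient of $\xi^t$ in $Q$ has valuation at least $-e_q(t+\kappa)\ge-3se_q$.

Put $y=Jn'/s$.
Up to a factor independent of $n$, we may take
\[
 \mathcal D=\prod_{q\le y}q^{3se_q}\prod_{y<q\le n'}q^{2Jv_q(n'!)}.
\]
The estimates of Chebyshev and Mertens give
\[
 \log\mathcal D\le3s\bigl(2y+\sqrt{n'}\log n'\bigr)+2Jn'\bigl(\log(s/J)+O(1)\bigr),
\]
with an absolute implied constant.
Since $Jn'\le4W\theta n$ and $s/J\le h$, the lemma follows for large $n$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:modp}}
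We first specialize $L/\xi^sL$ at a prime.
Since $L\subset\xi^{-CD}\A_S[[\xi]]$, truncation gives a $\Q$-linear map
\[
 L/\xi^sL\to\xi^{-CD}\A_S[[\xi]]\big/\xi^{s-CD}\A_S[[\xi]].
\]
Choose representatives in $\prod_{p\in S}\F_p$
for the coefficients of the images of our fixed basis.
Their $p$-components define a linear map $\nu_p$
from the elements of $L/\xi^sL$ with $p$-integral coordinates
to $\xi^{-CD}\F_p[[\xi]]/\xi^{s-CD}\F_p[[\xi]]$.

For almost all $p\in S$ and all row vectors $v\in\Z_{(p)}[[\xi]]^R$,
the element $v\hat u$ has $p$-integral coordinates and
\begin{equation}\label{eq:nu}
 \nu_p(v\hat u)\equiv v(\xi)\,u_p(W+\xi)\pmod{\xi^{s-CD}}.
\end{equation}
Indeed, it is enough to check this when $v$ is $\xi^t$ times a unit vector with $t<s$,
which amounts to finitely many identities in $\A_S$.
The set of exceptional primes therefore does not depend on $n$.

\begin{proof}[Proof of Lemma~\ref{lem:modp}]
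Write $\bar\nu_p$ for the map on $\F_p^{\ell}$ induced by the restriction of $\nu_p$ to $L_M$.
We first show that it has rank at least $s-CD$.

The forms of degree $D$ in the $r$ free members
make up a subspace of $\Q(x)^R$ of dimension $h$.
By \eqref{eq:codim}, this subspace contains a nonzero $F\in M^\circ$.
Let $E$ be the finite set that freeness attaches to $F$; it does not depend on $n$.
For almost all $p\in S$, the function $Fu_p$ has order at most $0$ at some $a\in E$.
The elements $\xi^t\pi_a(F)$ with $0\le t<s-CD$ belong to $L_M$.
By \eqref{eq:nu}, their images under $\nu_p$ have distinct orders less than $s-CD$,
and so are linearly independent.

Now let $p>n'$, so that $U_a$ and the binomial polynomials in \eqref{eq:column} are $p$-integral.
Apply $\bar\nu_p$ to each of the $n$ blocks of the column \eqref{eq:column}.
By \eqref{eq:nu}, the result consists of the truncations of $\xi^{-\kappa}\phi(a+\xi)$
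for $a=W,\dots,nW$, where
\[
 \phi=\binom{x+b}{i}\Delta^{\kappa+j}G_ku_p\in\F_p(x).
\]
The function $(x^p-x)^{CD}\phi$ is a polynomial of degree less than $2Jn'+CDp+c_2$,
where $c_2$ does not depend on $n$ or $p$.
The images of the columns therefore span a space of dimension at most $2Jn'+CDp+c_2$.
The kernel of $\bar\nu_p^{\oplus n}$ has dimension at most $n(\ell-s+CD)$.
Hence the rank of $\K_n$ modulo $p$ is at most
\[
 \ell n-sn+CDn+2Jn'+CDp+c_2.
\]
By \eqref{eq:assume} and the bound on $p$, we have
\[
 CDn\le\frac{sn}{8},\qquad 2Jn'\le\frac{16W\rho sn}{h}\le\frac{sn}{4},\qquad
 CDp\le\frac{sn}{4},\qquad c_2\le\frac{sn}{8},
\]
and the lemma follows.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Bachmann}
H. Bachmann,
\emph{There are infinitely many non-Wolstenholme and non-Wieferich primes}
(preprint), arXiv:2612.09531.
\bibitem{Baker}
A. Baker,
\emph{Transcendental number theory},
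Cambridge University Press, 1975.
\bibitem{Hoffman_algebra}
M. E. Hoffman,
\emph{The algebra of multiple harmonic series},
J. Algebra \textbf{194} (1997), no.~2, 477--495.
\bibitem{Hoffman}
M. E. Hoffman,
\emph{Quasi-symmetric functions and mod $p$ multiple harmonic sums},
Kyushu J. Math. \textbf{69} (2015), no.~2, 345--366.
\bibitem{Holder}
O. H\"older,
\emph{Ueber die Eigenschaft der Gammafunction keiner algebraischen
Differentialgleichung zu gen\"ugen},
Math. Ann. \textbf{28} (1887), 1--13.
\bibitem{KZ}
M. Kaneko and D. Zagier,
\emph{Finite multiple zeta values},
to appear in the Proceedings of the 17th MSJ-SI Conference
on Modular Forms and Multiple Zeta Values.
\bibitem{LZ}
F. Luca and W. Zudilin,
\emph{Irrationality and transcendence questions in the `poor man's ad\`ele ring'},
Ramanujan J. \textbf{67} (2025), no.~4, Paper No.~88.
\bibitem{MO}
T. Maesaka and M. Ono,
\emph{A generating function identity for finite and symmetric multiple zeta values
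via Dougall's bilateral ${}_2H_2$ summation}
(preprint), arXiv:2610.17957.
\bibitem{Matsusaka}
T. Matsusaka,
\emph{One of the numbers $Z_{\A}(3)$ and $Z_{\A}(5)$ is non-zero}
(preprint), arXiv:2611.36287.
\bibitem{MS}
T. Matsusaka and S. Seki,
\emph{Some results on naive transcendence in the ring of integers
modulo infinitely large primes}
(preprint), arXiv:2604.25566.
\bibitem{quarter}
\emph{More than one quarter of primes are non-Wolstenholme}
(preprint), arXiv:2612.34727.
\bibitem{SW}
S. Saito and N. Wakabayashi,
\emph{Bowman-Bradley type theorem for finite multiple zeta values},
Tohoku Math. J. (2) \textbf{68} (2016), no.~2, 241--251.
\bibitem{Seki}
S. Seki,
\emph{On Zhao's conjectural basis for finite multiple zeta values}
(preprint), arXiv:2611.18536.
\bibitem{Shidlovskii}
A. B. Shidlovskii,
\emph{Transcendental numbers},
de Gruyter Studies in Mathematics, vol.~12, Walter de Gruyter, Berlin, 1989.
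\bibitem{Yamamoto}
S. Yamamoto,
\emph{Explicit evaluation of certain sums of multiple zeta-star values},
Funct. Approx. Comment. Math. \textbf{49} (2013), 283--289.
\bibitem{Zhao}
J. Zhao,
\emph{Wolstenholme type theorem for multiple harmonic sums},
Int. J. Number Theory \textbf{4} (2008), no.~1, 73--106.
\end{thebibliography}
\end{document}
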